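\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\calO{\mathcal{O}}
\def\ess{\mathrm{ess}}
\def\Gancon{\Gamma^L_{\mathrm{an},\mathrm{con}}}
\def\be{\mathbf{e}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\bx{\mathbf{x}}
\def\bz{\mathbf{z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Slope decompositions of $F$-crystals of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
By a theorem of Kedlaya, an $F$-crystal of finite rank over the extended
Robba ring is a direct sum of standard crystals. We extend this theorem to
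countable rank, that is, to Banach vector bundles on the Fargues--Fontaine
curve. Every such crystal has a compact interval of essential slopes, which
is empty exactly in finite rank. The slopes outside any neighborhood of this
interval split off as a finite sum of standard crystals, and no smaller closed
interval has this property. We also give a necessary and sufficient condition
for splitting at an arbitrary slope.
\end{abstract}

Kedlaya \cite[Theorem~5.1]{K01} showed that an $F$-crystal over the extended
Robba ring which is spanned by eigenvectors is a direct sum of standard
crystals, and used this to define the special Newton polygon. He later removed
the hypothesis on eigenvectors \cite[Theorem~4.16]{K04},
\cite[Theorem~4.5.7]{K05}. In that form the theorem is equivalent to the
classification of vector bundles on the Fargues--Fontaine curve \cite{FF}.
It has versions in equal characteristic \cite{HP}, for other Frobenius lifts
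\cite{K08}, for reductive groups \cite{F}, and in families \cite{KL, FS}.
These results concern finite rank, and they depend on determinants and on
induction on the rank.

Crystals of infinite rank arise from completed direct sums, from infinite
extensions, and from families with coefficients in an affinoid algebra when
one forgets the coefficients. We know of no earlier structure theorem for them.
Du, Jiang and Liu \cite{DJL} construct particular indecomposable
quasicoherent sheaves of infinite rank on the curve. Wan \cite{W} studies
slopes of nuclear $\sigma$-modules, where Frobenius is compact and so, in
infinite rank, is not bijective. The closest precedent is archimedean. A Banach
bundle on the Riemann sphere whose transition function is the identity plus
a compact operator is the sum of a trivial bundle and finitely many line
bundles \cite{G, GL}; see also \cite{L}.

Here we treat all crystals of countable rank. To a crystal $M$ we attach a
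compact interval $\Sigma(M)$, defined by approximate eigenvectors in the manner
of Weyl's criterion for the essential spectrum. Our main result
(Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) says that a bounded open
interval $I$ contains $\Sigma(M)$ if and only if
\[
M = (\text{a finite sum of standard crystals with slopes outside $I$}) \oplus N,
\]
where $N$ is a subcrystal of a completed sum of standard crystals of one slope
in $I$, and a quotient of another such sum. There is no hypothesis on $M$.
For any real $h$, including $h \in \Sigma(M)$, Theorem~\ref{thm:gap} gives a
necessary and sufficient condition for $M$ to split at $h$.

The strongest statement one might hope for is that every crystal is a
completed sum of standard ones. We show that this is false, and that even a
slope filtration need not exist. When the Frobenius matrix is the identity plus
a compact operator, we show that the crystal is a finite sum of standard crystals
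and one isoclinic crystal, and that the latter need not be trivial.
The finite rank theorem is an input to our proofs. The new ingredient, which
replaces the degree, is a factorization of the identity over long annuli with
bounds independent of their length (Proposition~\ref{prop:frames}).

\section{Notations}

We use the rings of \cite{K05}. Taking for $L$ the completed algebraic closure
of $k((t))$, or the field of generalized power series over $k$, gives the two
cases considered in \cite{K01}. The letter $J$ always denotes a compact
interval in $(0,\infty)$, possibly a point.

\begin{list}{}{\setlength{\itemsep}{0pt}\setlength{\parsep}{0pt}
\setlength{\labelwidth}{0.75in}\setlength{\leftmargin}{1in}
\setlength{\labelsep}{0.25in}}
\item[$k$, $q$] An algebraically closed field containing $\FF_p$, and a power of $p$
\item[$\calO$, $\sigma$] The integers of a finite extension of $W(k)[1/p]$, and an
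automorphism lifting the $q$-power map
\item[$E$, $\pi$] The fixed field of $\sigma$, and a uniformizer of $\calO$ lying in $E$
\item[$L$] A complete algebraically closed valued field over the trivially
valued field $k$
\item[$\varpi$] An element of $L$ with $|\varpi| = |\pi| \in (0,1)$
\item[$B$] The ring of $x = \sum_{i \gg -\infty} \pi^i [x_i]$ in
$W(L) \otimes_{W(k)} \calO[1/\pi]$ with the $x_i$ bounded
\item[$|x|_r$] The maximum of $|\pi|^i |x_i|^r$ over $x_i \neq 0$, for $r \geq 0$
\item[$R_J$] The completion of $B$ for $|x|_J = \max_{r \in J} |x|_r$
\item[$\Gamma_b$] The ring of $\sum_{i \geq 0} \pi^i [x_i]$ with $|\pi|^i |x_i|^b \to 0$
\item[$\Gancon$] The union over $r>0$ of the rings
$\varprojlim_{J \subset (0,r]} R_J$
\end{list}

The following facts are standard \cite[Chapter~2]{K05}, \cite[Chapter~5]{KL},
\cite[Chapters~1--2]{FF}. The ring $R_J$ is a principal ideal domain. For
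$r \in J$, $|\cdot|_r$ is a multiplicative norm on it, and $\log |x|_r$ is
convex in $r$. In particular $|x|_J$ is attained at an endpoint, so
multiplication by a nonzero element is bounded below. Frobenius gives
isomorphisms $\sigma: R_{qJ} \to R_J$ with $|\sigma x|_r = |x|_{qr}$.
Restriction to a subinterval is injective, and
$R_{[a,c]} \cap R_{[c,b]} = R_{[a,b]}$ inside $R_{\{c\}}$. The ring $\Gamma_b$
is complete for $|\cdot|_b$.

Comparing terms shows that
\begin{equation} \label{eq:disc}
|x|_r \leq |x|_b^{r/b} \qquad (x \in \Gamma_b,\ 0 < r \leq b).
\end{equation}
A \emph{monomial} is an element $\pi^i[y]$. Every $x \in R_J$ is a convergent
sum of monomials of norm at most $|x|_J$, because this holds in the dense
subring $B$.

\section{Crystals of countable rank}

This section defines the crystals and their invariants, and collects their
formal properties.

Let $H_J$ be the Banach module of null sequences in $R_J$. A continuous linear
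endomorphism of $H_J$ is a bounded matrix $X$ whose columns are null sequences.
We write $|X|_r$ for the supremum of the norms of its entries; its logarithm
is convex in $r$.

An \emph{$F$-crystal of countable rank}, or simply a \emph{crystal}, consists of
Banach $R_J$-modules $M_J$, each isomorphic to a topological direct summand of
$H_J$, with transitive isomorphisms $M_J \widehat{\otimes} R_{J'} \cong M_{J'}$
for $J' \subset J$ and compatible $\sigma$-linear homeomorphisms
$F: M_{qJ} \to M_J$. For example, let $A$ be an infinite matrix over $\Gancon$
which defines an automorphism of $H_J$ for all $J \subset (0,r]$. Then
$F = A\sigma$ defines such data near $0$, and transport along $\sigma$
extends them to a crystal.

A \emph{map over $J$} from $M$ to $N$ is a continuous linear map
$X: M_J \to N_J$. Maps over adjacent intervals which agree at the common
endpoint glue, since their matrix entries do. Put $\Theta X = FXF^{-1}$; this is a
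map over $q^{-1}J$. The $E$-linear operator
\[
\Delta = \Theta - 1: \{\text{maps $M \to N$ over $[1,q]$}\} \longrightarrow
\{\text{maps $M \to N$ over $\{1\}$}\}
\]
is continuous. Its kernel is, by gluing, the space $\Hom(M,N)$ of \emph{morphisms},
meaning compatible systems of maps commuting with $F$. We write $\Ext(M,N)$
for its cokernel, with the quotient topology.

The words \emph{subcrystal}, \emph{quotient} and \emph{exact sequence} always
include the requirement that there be a splitting by maps over each $J$.
An exact sequence $0 \to N \to M' \to M \to 0$ with $\Ext(M,N) = 0$ splits as a
sequence of crystals. Indeed, if $X$ is a section over $[1,q]$, then
$\Delta X = \Delta X'$ for some $X': M \to N$, and $X - X'$ is a morphism.

For $s = c/d$ in lowest terms, the \emph{standard crystal} $M_s$ of slope $s$ has
basis $\bv_0, \dots, \bv_{d-1}$, with $F\bv_j = \bv_{j+1}$ for $j<d-1$ and
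$F\bv_{d-1} = \pi^c \bv_0$. A morphism $M_s \to M$ is thus an eigenvector,
$F^d \bv = \pi^c \bv$. Let $H_s$ be the crystal of null sequences in $M_s$;
its underlying modules are the $H_J$. Note that $H_s^n \cong H_s$ for $n \geq 1$.

Crystals of finite rank are equivalent to $F$-crystals over $\Gancon$, and to
vector bundles on the Fargues--Fontaine curve, with $M_s$ corresponding to
$\calO(-s)$ \cite[\S 6.3]{KL}. For these, the kernel and cokernel of $\Delta$
compute $H^0$ and $H^1$ \cite[\S II.2]{FS}; in particular $\Hom(M_0,M_0) = E$.
We use the following theorem \cite[Theorem~4.5.7]{K05}.

\begin{theorem}[Kedlaya] \label{thm:finite}
A crystal of finite rank is a direct sum of standard crystals, with uniquely
determined slopes.
\end{theorem}

For each crystal $M$, fix a norm on $M_{\{1\}}$ by embedding it as a summand of
$H_{\{1\}}$. For $\bv$ defined at the radius $q^i$, put
$\|\bv\|_i = \|F^i \bv\|$. On $M_s$ we use the equivalent choice
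\begin{equation} \label{eq:weights}
\Bigl\| \sum_j x_j \bv_j \Bigr\|_i = \max_j |x_j|_{q^i} |\pi|^{s(i+j)},
\end{equation}
and on $H_s$ the resulting supremum norm. The operator norms satisfy
$\|\Theta X\|_i = \|X\|_{i+1}$. For maps over $[1,q]$, the submultiplicative norm
$\|X\| = \max\{\|X\|_0, \|X\|_1\}$ is equivalent to the matrix norm.

\begin{lemma} \label{lem:cousin}
\begin{enumerate}
\item[(a)]
Fix two crystals and $0<a<c<b$. Every map $X$ over $\{c\}$ between them is a sum
$X_- + X_+$ of maps over $[a,c]$ and $[c,b]$, of norms at most a constant times
that of $X$. If $c=1$ and $X: H_s \to H_s$, we may arrange that
$\|X_\pm\|_i \leq \|X\|_0$ wherever the left side is defined.
\item[(b)]
Let $J'$ lie in the interior of $J$, and let $J \subset J''$. Every map $X$ over
$J$ is a limit over $J'$ of maps over $J''$. If $X$ is a matrix, these may be
taken to be matrices $X'$ over $B$ with $|X'|_0 < \infty$.
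\end{enumerate}
\end{lemma}
\begin{proof}
By embedding both crystals as summands over a large interval, we may assume $X$ is
a matrix. Expand its entries in monomials. For (a), assign $\pi^i[y]$ to $X_-$ if
$|y|>1$ and to $X_+$ otherwise. The norm of each monomial then does not increase
as $r$ moves away from $c$. The last assertion follows because the weights which
(\ref{eq:weights}) attaches to the entries do not depend on $i$.

For (b), keep only the monomials $m$ with $|m|_{J'} > \epsilon$. There are
finitely many in each column. The affine functions $\log |m|_r$ are at most
$\log |X|_J$ on $J$ and exceed $\log \epsilon$ somewhere on $J'$. Hence their
slopes and their values at $r=0$ are uniformly bounded.
\end{proof}

We can now define the invariants. Put
\begin{align*}
\mu(M) &= \inf \{s \in \QQ: \Delta \text{ is not bounded below on maps } M_s \to M\}, \\
\nu(M) &= \sup \{s \in \QQ: \Delta \text{ is not bounded below on maps } M \to M_s\}.
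\end{align*}
We say $M$ is \emph{isoclinic} of slope $s \in \RR$ if $\mu(M) = \nu(M) = s$.

An \emph{approximate morphism} is a bounded sequence of maps $X_n$ over $[1,q]$
with $\Delta X_n \to 0$. A bounded sequence of maps $X_n: M_s \to M$ over $J$ is
\emph{compactoid} if, for an embedding of $M_J$ as a summand of $H_J$, the $j$-th
coordinate of $X_n$ tends to $0$ as $j \to \infty$, uniformly in $n$.
This property is preserved by composition with any map, as one sees by separating
finitely many coordinates from the rest. So it does not depend on the embedding.

Let $\mu_{\ess}(M)$ be the infimum of those $s$ for which some approximate
morphism $M_s \to M$ is not compactoid. Let $\nu_{\ess}(M)$ be the supremum of
those $s$ for which some approximate morphism $M \to M_s$ tends to $0$ pointwise
but not in norm. The interval of \emph{essential slopes} is
\[
\Sigma(M) = \{ h \in \RR: \mu_{\ess}(M) \leq h \leq \nu_{\ess}(M) \}.
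\]
Clearly $\mu \leq \mu_{\ess}$ and $\nu_{\ess} \leq \nu$. In finite rank,
$\mu_{\ess} = +\infty$ and $\nu_{\ess} = -\infty$.

\begin{lemma} \label{lem:standard}
For $a<b$, the operator $\Delta$ is bounded below on maps $M_a \to M_b$, and
hence on maps $H_a \to H_b$.
\end{lemma}
\begin{proof}
The maps $M_a \to M_b$ are the elements of a crystal with a basis in which
$F^d = \pi^e \sigma^d$, for some $d,e>0$. Suppose $\bv$ is an element over $[1,q]$
with $|\pi| < |\bv|_{[1,q]} \leq 1$ and $|F\bv - \bv|_1 \leq \epsilon$. The
elements $F^{-i}\bv$ over $[q^i, q^{i+1}]$, for $0 \leq i \leq 2d$, agree at common
endpoints up to $O(\epsilon)$. Applying Lemma~\ref{lem:cousin}(a) to each jump,
we can change them by $O(\epsilon)$ so that they glue to an element $\bw$.
Choose $r \in \{1,q\}$ with $|\bv|_r > |\pi|$. For small $\epsilon$, the
values of $\log |\bw|$ at $r$, $q^d r$, $q^{2d} r$ form a strictly increasing
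arithmetic progression. This contradicts convexity.
\end{proof}

Thus in finite rank, $\mu$ and $\nu$ are the least and greatest slopes.
For $Q$ of finite rank, let $Q^{\leq h}$ be the sum of the standard summands of
slope at most $h$; it is functorial in $Q$. The sum $\deg Q$ of the slopes, with
multiplicity, is the slope of $\det Q$, so it is additive in exact sequences.
If $P \to Q$ is injective and $P$ has rank $m$, then taking $m$-th exterior powers
shows that $\deg P$ is at least the sum of the $m$ least slopes of $Q$. If moreover
the ranks and degrees agree, the determinant lies in $E^\times$ and the morphism is an
isomorphism.

\begin{lemma} \label{lem:formal}
\begin{enumerate}
\item[(a)] Let $f: M \to N$ be a morphism. If over $[1,q]$ some composite
$\psi f$ is multiplication by a nonzero scalar, then $\mu(M) \geq \mu(N)$. If the same
holds for some $f \psi$, then $\nu(N) \leq \nu(M)$. In particular, subcrystals of
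$H_s$ have $\mu \geq s$, and quotients of $H_s$ have $\nu \leq s$.
\item[(b)] If $0 \to M' \to M \to M'' \to 0$ is exact, then
$\mu(M) \geq \min\{\mu(M'), \mu(M'')\}$ and $\nu(M) \leq \max\{\nu(M'), \nu(M'')\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), composition with $f$ is bounded below and commutes with $\Delta$.
In (b), let $s$ be less than the minimum, and let $X_n: M_s \to M$ satisfy
$\Delta X_n \to 0$. The projections to $M''$ tend to $0$. So up to a null sequence
the $X_n$ land in $M'$, and therefore tend to $0$. The argument for $\nu$ is the
same with the arrows reversed.
\end{proof}

\begin{lemma} \label{lem:kernel}
Let $f: M \to N$ be a morphism, with $M$ or $N$ of finite rank. Then $f$ factors as
$M \to P \to P' \to N$, where $P$ is a quotient of $M$, $P'$ is a subcrystal of $N$ of
the same finite rank, and $P \to P'$ is injective. In particular $\ker f$ is a
subcrystal, and over each $J$ there are a map $f'$ and a scalar $x \neq 0$ with
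$ff'f = xf$.
\end{lemma}
We call $P'$ the \emph{saturated image} of $f$.
\begin{proof}
Work over $J$. An injective map of finite free modules has a left inverse up to
a nonzero scalar, so it is bounded below.

We claim that the saturation $P'_J$ of the image is a summand of finite rank.
This is clear if $N$ has finite rank. Otherwise embed $N_J$ as a summand of $H_J$. The rows of
$f$ generate a free submodule of the dual of $M_J$. Expressing them in a basis of
this submodule factors $f$ through a map $R_J^n \to H_J$ whose rows generate
$R_J^n$. This map has a left inverse, and its image is $P'_J$.

The image $P_J \subset P'_J$ of $f$ is free, so $M_J \to P_J$ splits. Take for $x$ the
determinant of $P_J \to P'_J$. Since $x$ remains nonzero on subintervals, the
factorization is compatible with restriction. Being canonical, it is compatible
with $F$.
\end{proof}

\begin{lemma} \label{lem:glue}
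Let $\rho: M' \to M$ and $\iota: M \to M''$ be morphisms with $\iota\rho = 0$.
Suppose there are maps $X,Y$ over a neighborhood of $[1,q]$ with
$\|1 - \rho X - Y\iota\| < 1$. Then $\ker \iota$ is a subcrystal of $M$, $\rho$ makes
it a quotient of $M'$, and $\iota$ makes $M/\ker\iota$ a subcrystal of $M''$.
\end{lemma}
\begin{proof}
Call $(X,Y)$ a \emph{homotopy} if $\rho X + Y\iota = 1$. In that case $\rho X$ is a
projection onto $\ker \iota$, and $X,Y$ give the required splittings. So it suffices
to find a homotopy over every $J$.

Suppose $V = \rho X + Y\iota$ and the powers of $1-V$ tend to $0$ over $J$. Then $V$
and $V^{-1} = \sum_n (1-V)^n$ preserve $\ker \iota$. Hence
$\iota V^{-1} = \iota V^{-2} Y \iota$, and
\begin{equation} \label{eq:homotopy}
1 = \rho X V^{-1} + Y \iota V^{-2} Y \iota.
\end{equation}
For the given $X,Y$, some power of $1-V$ has matrix norm less than $1$ on $[1,q]$,
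hence on a neighborhood. Applying powers of $\Theta$, we get homotopies
over neighborhoods of all the $[q^i, q^{i+1}]$.

It remains to combine homotopies $(X_j, Y_j)$ over $[a_j,b_j]$, for $j=1,2$, where
$a_1 < a_2 < c < b_1 < b_2$. By Lemma~\ref{lem:cousin}(b), choose $(X',Y')$ over
$[a_1,b_1]$ close to $(X_2,Y_2)$ at $c$. Then $Z = 1 - \rho X' - Y'\iota$ is small
at $c$, and $\iota Z \rho = 0$. It follows that
\[
(X' + X_1 Z,\ Y' + Y_1 \iota Z Y_1)
\]
is a homotopy over $[a_1,b_1]$, as close as we wish to $(X_2,Y_2)$ at $c$. By
Lemma~\ref{lem:cousin}(a), arbitrarily small changes to these two pairs on
$[a_1,c]$ and $[c,b_2]$ make them glue. The resulting $V$ is close to $1$ on
$[a_1,b_2]$, so (\ref{eq:homotopy}) applies.
\end{proof}

\section{Two summations}

We next show how to use a map which is small at both ends of a long annulus.
In both lemmas one sums its translates under Frobenius, as in a Poincar\'e series.
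Mather \cite{M} builds approximate eigenvectors by a similar summation.

\begin{lemma} \label{lem:sum}
Suppose that for maps $M \to N$, every $Y$ in the image of $\Delta$ has a preimage of
norm at most $\kappa\|Y\|_0$. Let $X: M \to N$ be a map over $[q^m, q^n]$, with $m<0<n$.
Then there are finitely many morphisms $f_j$ and constants $\lambda_j \in W(k)$ with
\[
\Bigl\| X - \sum_j \lambda_j f_j \Bigr\| \leq \kappa \max\{\|X\|_m, \|X\|_n\}.
\]
\end{lemma}
By the open mapping theorem, such a $\kappa$ exists whenever $\Ext(M,N)$ is Hausdorff.
\begin{proof}
Let $\epsilon$ be the maximum on the right. Choose $y_1, \dots, y_{n-m} \in k$
linearly independent over $\FF_q$, and define maps over $[1,q]$ by
\[
X_j = \sum_{i=m}^{n-1} [y_j^{q^i}] \Theta^i X.
\]
The sum $\Delta X_j$ telescopes, so $\|\Delta X_j\|_0 \leq \epsilon$. Hence $X_j$ is
within $\kappa\epsilon$ of a morphism $f_j$. The Moore matrix $(y_j^{q^i})$ is
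invertible, so its Teichm\"uller lift is invertible over $W(k)$. Thus $X$ is a
$W(k)$-linear combination of the $X_j$.
\end{proof}

\begin{lemma} \label{lem:vanish}
Let $S: H_s \to M$ and $T: M \to H_s$ be maps over $[q^m,q^n]$, with $m<0<n$ and
$ST=1$. Suppose $\epsilon = \|S\|_0 \max\{\|T\|_m, \|T\|_n\} < 1$. Then
$\Ext(M,H_s) = 0$, and in Lemma~\ref{lem:sum} we may take
\[
\kappa = \|S\|_0 \max_{m \leq i \leq n} \|T\|_i.
\]
The same holds for $\Ext(H_s,M)$, with $S$ and $T$ exchanged in $\epsilon$ and $\kappa$.
\end{lemma}
\begin{proof}
Let $Y: M \to H_s$ be a map over $\{1\}$. Write $YS = G_- + G_+$ as in
Lemma~\ref{lem:cousin}(a), and put $Y_\pm = G_\pm T$, so that $Y = Y_- + Y_+$. The map
\[
X = \sum_{i=m}^{-1} \Theta^i Y_- - \sum_{i=0}^{n-1} \Theta^i Y_+
\]
is defined over $[1,q]$, and $\|X\| \leq \kappa \|Y\|_0$. The remainder
$Y - \Delta X = \Theta^m Y_- + \Theta^n Y_+$ has norm at most $\epsilon\|Y\|_0$.
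Repeat with the remainder and sum the resulting series. For $Y: H_s \to M$,
decompose $TY$ instead and put $Y_\pm = SG_\pm$.
\end{proof}

The first consequence is a version of the ampleness of $\calO(1)$; compare
\cite[\S 6.2]{KL}. It shows that every crystal is spanned by eigenvectors.

\begin{prop} \label{prop:ample}
Every crystal $M$ is a subcrystal of $H_{-K}$ and a quotient of $H_K$ for all large
integers $K$.
\end{prop}
\begin{proof}
Fix $S: H_0 \to M$ and $T: M \to H_0$ over $[q^{-1},q^2]$ with $ST=1$. Choose
$x \in L$ with $|x|^{q-1} = |\pi|^K$, and view $T' = [x]T$ and $S' = [x]^{-1}S$ as maps
to and from $H_{-K}$. By (\ref{eq:weights}),
\[
\|T'\|_i = \tau_i \|T\|_i, \qquad \|S'\|_i = \tau_i^{-1}\|S\|_i, \qquad
\tau_i = |\pi|^{-Ki} |x|^{q^i}.
\]
Here $\tau_1 = \tau_0$, while $\tau_{-1}/\tau_0 = |\pi|^{K(1-1/q)}$ and
$\tau_2/\tau_0 = |\pi|^{K(q-1)}$ tend to $0$ as $K \to \infty$. So
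Lemma~\ref{lem:vanish} applies for large $K$, with $\kappa$ bounded independently
of $K$.

Apply Lemma~\ref{lem:sum} to $T'$, and collect the $f_j$ into a single morphism
$\iota$ from $M$ to a finite power of $H_{-K}$. We get a constant map $\Lambda$ with
$\|T' - \Lambda\iota\| = o(\tau_0)$. Hence $\|1 - S'\Lambda\iota\| < 1$ for large $K$,
and Lemma~\ref{lem:glue} with $\rho = 0$ gives the first assertion. For the second,
argue in the same way with $[x]S: H_K \to M$ and $[x]^{-1}T$.
\end{proof}

\section{Factorization over long annuli}

Our aim in this section is to replace $-K$ and $K$ in Proposition~\ref{prop:ample} by
any slopes below $\mu(M)$ and above $\nu(M)$. We start with a nonarchimedean analogue
of the spectral factorization of an operator-valued weight on the circle \cite{D}.

We need van der Put's theorem \cite[Theorem~2.3.7]{PS}: for every $t<1$, a Banach
space of countable type over $L$ has a Schauder basis $\be_j$ with
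$\|\sum x_j \be_j\| \geq t \max_j \|x_j \be_j\|$.

\begin{lemma} \label{lem:factor}
Let $G$ be an automorphism of $H_J$, and let $c$ be interior to $J$. Then there is an
automorphism $U$ of the Banach module of null sequences in $\Gamma_c$ such that
$|GU|_c \leq 2$ and $|(GU)^{-1}|_c \leq 2$.
\end{lemma}
\begin{proof}
Choose a neighborhood $J'$ of $c$ in the interior of $J$. By
Lemma~\ref{lem:cousin}(b), there are a map $X$ over $J$, with entries in $B$, and an
integer $m \geq 0$ such that $|GX-1|_{J'} < 1$ and $|\pi^m X|_0 \leq 1$.

Let $b>c$ be a rational number in $J'$. Put $u = \pi/[y]$, where $|y|^b = |\pi|$. Then
$|u|_b = 1$ and $|u|_c = |\pi|^{1-c/b} < 1$. Fix $t$ with $|u|_c < t < 1$.
Let $D$ be the module of null sequences in $\Gamma_b$, with the norm
$N(\bw) = |G\bw|_b$. This norm is equivalent to $|\cdot|_b$, and multiplication by $u$
preserves it. The quotient $D/uD$ is the space of null sequences in $L$. The quotient
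norm makes it a Banach space of countable type over $(L, |\cdot|^b)$.

Apply van der Put's theorem with $t^{1/2}$, scale the basis vectors to have norm in
$[t^{1/2},1)$, and lift them to $D$ with $N \leq 1$. Let $U$ be the matrix having these
lifts as columns. Then $|GU|_b \leq 1$, and $U$ is injective modulo $u$. Moreover, every
$\bw \in D$ can be written as
\[
\bw = U[\bx] + u\bw', \qquad |[\bx]|_b \leq t^{-1}N(\bw), \qquad N(\bw') \leq t^{-1}N(\bw),
\]
where $[\bx]$ is the Teichm\"uller lift of a null sequence in $L$.

Suppose $N(\bw) \leq 1$ and iterate. By (\ref{eq:disc}) and $|u|_c<t$, the
process converges for $|\cdot|_c$. It gives
\[
\bw = U\bz, \qquad \bz = \sum_{i \geq 0} u^i [\bx_i], \qquad |\bz|_c \leq t^{-1}.
\]
Applying this to a fixed Teichm\"uller multiple of each standard basis vector gives a
right inverse of $U$ over $\Gamma_c$. Since $U$ is injective modulo $u$, it is
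injective over $\Gamma_c$, hence invertible.

It remains to choose $b$. The columns of $u^m X$ lie in $D$ and have $N \leq 1$. As
$(GU)^{-1} = U^{-1}X(GX)^{-1}$, we get $|(GU)^{-1}|_c \leq |u|_c^{-m-1}$. This is at
most $2$ for $b$ close to $c$. Next, $|U|_b \leq |G^{-1}|_J$, so by (\ref{eq:disc}) the
norm of $GU$ at the left endpoint of $J$ is bounded independently of $b$ and $t$.
Since $|GU|_b \leq 1$, convexity gives $|GU|_c \leq 2$ for $b$ close to $c$.
\end{proof}

\begin{prop} \label{prop:frames}
For every crystal $M$ there is a constant $C$ with the following property. For every
$n \geq 1$, there are maps $S: H_0 \to M$ and $T: M \to H_0$ over $[1,q^n]$ with $ST=1$ and
\[
\|S\|_0,\ \|T\|_0,\ \|S\|_n,\ \|T\|_n \leq C.
\]
\end{prop}
\begin{proof}
Choose $\iota: M \to H_{-K}$ as in Proposition~\ref{prop:ample}, and put
$N = M \oplus (H_{-K}/M)$. It suffices to prove the claim for $N$. A left inverse of
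$\iota$ over $J$, together with the quotient map, gives an isomorphism $H_J \to N_J$.
We regard it as a map $H_0 \to N$.

Fix a left inverse $\lambda_1$ over $[q^{-1},q^2]$. Let $\Phi_1$ be the corresponding
isomorphism, and put $C_0 = \max\{\|\Phi_1\|, \|\Phi_1^{-1}\|\}$. Given $n$, choose a left
inverse $\lambda_0$ over $J = [q^{-1},q^{n+1}]$. If $\lambda'$ is a map over $J$ which is
close to $\lambda_1$ over $[1,q]$, then so is the left inverse
$\lambda' + (1-\lambda'\iota)\lambda_0$. Thus Lemma~\ref{lem:cousin}(b) gives an isomorphism
$\Phi$ over $J$ with $\|\Phi^{\pm 1}\| \leq C_0$.

Apply Lemma~\ref{lem:factor} to $G = (\Theta^{-n}\Phi_1)^{-1}\Phi$ and $c = q^n$, and put
$S = \Phi U$ and $T = S^{-1}$. Let $g_i$ denote either $\log \|S\|_i$ or $\log \|T\|_i$.
Then $g_n \leq \log 2C_0$. Applying (\ref{eq:disc}) to $U^{\pm 1}$ at the radii $1$ and
$q$ gives
\begin{equation} \label{eq:start}
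g_0 \leq g_1/q + 2\log C_0.
\end{equation}

Fix an embedding of $N$ as a summand over $[q^{-1},q]$, and apply convexity to the
matrix of $\Theta^i S$ or $\Theta^i T$. This gives a constant $C_1 \geq 0$, depending only
on $N$, with
\[
g_{i+1} - g_i \geq q(g_i - g_{i-1}) - C_1 \qquad (0<i<n).
\]
If $g_1 - g_0 \geq C_1$, then all later differences are at least $C_1$, because
$q \geq 2$. In that case $g_1 \leq g_n$. So in all cases
$g_1 \leq \max\{g_0 + C_1, \log 2C_0\}$. Together with (\ref{eq:start}), this bounds
$g_0$ from above independently of $n$.
\end{proof}

\begin{cor} \label{cor:frames}
Let $a<b$ be rational. For $n \geq 1$ there are maps $S_n: H_b \to M$ and $T_n: M \to H_a$
over $[q^{-n},q^n]$ such that $S_nT_n = [\varpi]$, the norms $\|S_n\|_{\pm n}$ are bounded,
and $\|T_n\|_{\pm n} \to 0$.
\end{cor}
\begin{proof}
Translate the maps $S,T$ of the proposition from $[1,q^{2n}]$ to $[q^{-n},q^n]$. Any
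affine function of $r$ is within $|\log|\pi||$ of $\log|m|_r$ on $[0,q^n]$ for some
monomial $m$: choose the power of $\pi$ to match at $0$, then the Teichm\"uller factor to
match at $q^n$. So we may choose $m$ with $|m|_{q^i}$ within a bounded factor of
$|\pi|^{bi}$ for $i = \pm n$.

Put $S_n = mS$ and $T_n = [\varpi]m^{-1}T$. By (\ref{eq:weights}), for $i = \pm n$ we have
$\|S_n\|_i = O(1)$ and $\|T_n\|_i = O(|\pi|^{(a-b)i}|\varpi|^{q^i})$. The latter tends to
$0$ for both signs.
\end{proof}

\begin{prop} \label{prop:complex}
Let $a<b$ be rational. Suppose $\Ext(H_b,M)$ and $\Ext(M,H_a)$ are Hausdorff, and every
composite of morphisms $M_b \to M \to M_a$ is zero. Then $M$ has a subcrystal $M'$ such
that $M'$ is a quotient of $H_b$ and $M/M'$ is a subcrystal of $H_a$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:sum} to the maps of Corollary~\ref{cor:frames}, and collect the
morphisms obtained. This gives
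\[
S_n = \rho X + S', \qquad T_n = Y\iota + T',
\]
where $\rho: H_b \to M$ and $\iota: M \to H_a$ are morphisms, $X$ and $Y$ are constant
maps, $\|S'\|$ is bounded, and $\|T'\| \to 0$. (All of these depend on $n$.)
By hypothesis $\iota\rho = 0$. Now
\[
[\varpi] = \rho X T_n + S'Y\iota + S'T'.
\]
After division by $[\varpi]$, Lemma~\ref{lem:glue} applies for large $n$.
\end{proof}

\begin{prop} \label{prop:embed}
Let $a<b$ be rational.
\begin{enumerate}
\item[(a)] If $\Delta$ is bounded below on maps $M_b \to M$, then $\Ext(M,H_a) = 0$ and $M$
is a subcrystal of $H_a$.
\item[(b)] If $\Delta$ is bounded below on maps $M \to M_a$, then $\Ext(H_b,M) = 0$ and $M$
is a quotient of $H_b$.
\end{enumerate}
Consequently, $\mu(M)$ is the supremum of the $s$ for which $M$ is a subcrystal of $H_s$, and
$\nu(M)$ is the infimum of the $s$ for which $M$ is a quotient of $H_s$.
\end{prop}
\begin{proof}
In (a), $\Delta$ is bounded below on maps $H_b \to M$, component by component. So
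$\Ext(H_b,M)$ is Hausdorff and $\Hom(H_b,M) = 0$. By Lemma~\ref{lem:sum}, the norms $\|S_n\|$
are bounded. Lemma~\ref{lem:vanish} therefore applies to $[\varpi]^{-1}S_n$ and $T_n$ for large
$n$, and gives $\Ext(M,H_a) = 0$. Now Proposition~\ref{prop:complex} applies, and $M' = 0$.

In (b), the same reasoning gives $\|T_n\| \to 0$. The second form of Lemma~\ref{lem:vanish},
applied to $S_n$ and $[\varpi]^{-1}T_n$, gives $\Ext(H_b,M) = 0$. Then
Proposition~\ref{prop:complex} applies with $M' = M$. The last assertion follows using
Lemma~\ref{lem:formal}(a).
\end{proof}

\section{Construction of the slope decomposition}

We now state and prove the main results.

\begin{theorem} \label{thm:main}
Let $M$ be an $F$-crystal of countable rank, and let $h \in \RR$.
\begin{enumerate}
\item[(a)] We have $h < \mu_{\ess}(M)$ if and only if $M = P \oplus N$, where $P$ is a finite
direct sum of standard crystals of slopes at most $h$, and $\mu(N) > h$.
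\item[(b)] We have $h > \nu_{\ess}(M)$ if and only if $M = P \oplus N$, where $P$ is a finite
direct sum of standard crystals of slopes at least $h$, and $\nu(N) < h$.
\end{enumerate}
\end{theorem}

\begin{cor} \label{cor:main}
The interval $\Sigma(M)$ is compact, and it is empty if and only if $M$ has finite rank.
A nonempty bounded open interval $I$ contains $\Sigma(M)$ if and only if $M = P \oplus N$, where
$P$ is a finite direct sum of standard crystals with slopes outside $I$, and $N$ is a subcrystal of
$H_a$ and a quotient of $H_b$ for some rational $a,b \in I$.
\end{cor}

In (a) the subcrystal $P$ is unique, since it is spanned by the images of all morphisms
$M_s \to M$ with $s \leq h$. So $M$ has a well-defined \emph{special Newton polygon}. Its slopes
are those of the various $P$ in increasing order, followed by $\mu_{\ess}(M)$ repeated
indefinitely if these are finite in number and $M$ has infinite rank. In finite rank this is
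the polygon of \cite{K01}, normalized so that $\pi$ has valuation $1$.

We need one more lemma, which concerns finite rank.

\begin{lemma} \label{lem:stable}
Let $h<a$ be rational, and let $\cdots \to Q_1 \to Q_0$ be surjections of crystals of finite
rank, each with kernel $M_a$. Then $Q_{n+1}^{\leq h} \to Q_n^{\leq h}$ is an isomorphism for
large $n$.
\end{lemma}
\begin{proof}
Put $\delta(Q) = h \rank Q - \deg Q$. Let $P'$ and $P''$ be the kernel and image of the morphism
in question. Since $P''$ injects into $Q_n^{\leq h}$, we have
$\delta(P'') \leq \delta(Q_n^{\leq h})$. Since $P'$ injects into $M_a$, we have $\delta(P') < 0$
unless $P'=0$. So the numbers $\delta(Q_n^{\leq h})$ do not increase. They are nonnegative and lie
in the discrete group $\ZZ + h\ZZ$, so they are eventually constant. From then on the morphisms
are injective. Eventually the ranks, and hence the degrees, are constant too.
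\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (a). Suppose $M = P \oplus N$ as stated, and $s < \mu(N)$. The $N$-component of an
approximate morphism $M_s \to M$ tends to $0$, so the sequence is compactoid. Hence
$\mu_{\ess}(M) \geq \mu(N) > h$.

Conversely, suppose $h < \mu_{\ess}(M)$. We may increase $h$ slightly and afterwards move the
extra standard summands into $N$, so we assume $h$ is rational. Choose rationals $a,b$ with
$h<a<b<\mu_{\ess}(M)$.

We first find a subcrystal of finite corank which embeds in $H_a$. Embed $M$ in $H_{-K}$ by
Proposition~\ref{prop:ample}, and let $M^{(m)}$ be the kernel of the first $m$ coordinates. By
Lemma~\ref{lem:kernel}, it is a subcrystal with quotient of finite rank. Suppose that for every $m$,
$\Delta$ fails to be bounded below on maps $M_b \to M^{(m)}$. Then there are maps
$X_m: M_b \to M$ landing in $M^{(m)}$, with $|\pi| < \|X_m\| \leq 1$ and $\Delta X_m \to 0$. This
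sequence is not compactoid, contrary to the choice of $b$. So by
Proposition~\ref{prop:embed}, some $M^{(m)}$ is a subcrystal of $H_a$.

Let $\widetilde{M} = (M \oplus H_a)/M^{(m)}$ be the pushout. It contains $M$ as a subcrystal, and
there is an exact sequence
\[
0 \to H_a \to \widetilde{M} \to Q \to 0
\]
with $Q$ of finite rank. Let $Q_n$ be the quotient of $\widetilde{M}$ by the part of $H_a$ whose
first $n$ components vanish. By Lemma~\ref{lem:stable}, after replacing $Q$ by some $Q_n$ and
renumbering, we may assume that the inclusion of $P_0 = Q^{\leq h}$ in $Q$ lifts to a morphism
into every $Q_n$.

We claim that it lifts to $\widetilde{M}$. Choose a lift $X: P_0 \to \widetilde{M}$ as a map over
$[1,q]$. Then $\Delta X$ lands in $H_a$, so it is a null sequence of maps $Y_j: P_0 \to M_a$. The
existence of a lift to $Q_j$ shows that $Y_j = \Delta X_j$ for some $X_j$. By
Lemma~\ref{lem:standard}, $X_j \to 0$. So the $X_j$ define a map $P_0 \to H_a$, and subtracting it
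from $X$ gives the desired morphism. Thus $P_0$ is a subcrystal of $\widetilde{M}$. The quotient
$\widetilde{M}/P_0$ is an extension of $Q/P_0$ by $H_a$, so $\mu(\widetilde{M}/P_0) > h$ by
Lemma~\ref{lem:formal}(b).

We now return to $M$. Let $g: \widetilde{M} \to \widetilde{M}/M$ be the projection and $f$ its
restriction to $P_0$. By Lemma~\ref{lem:kernel}, $P_1 = \ker f$ is a subcrystal of $P_0$, hence of
$\widetilde{M}$, hence of $M$. Over $[1,q]$, choose $f'$ and $x \neq 0$ with $ff'f = xf$, and a
retraction $\lambda: \widetilde{M} \to M$. The map $\lambda(x - f'g)$ is multiplication by $x$ on $M$
and carries $P_0$ into $P_1$. So it induces a map $\widetilde{M}/P_0 \to M/P_1$, and
Lemma~\ref{lem:formal}(a) gives
\[
\mu(M/P_1) \geq \mu(\widetilde{M}/P_0) > h.
\]
Put $P = P_1^{\leq h}$ and $N = M/P$. Then $\mu(N) > h$ by Lemma~\ref{lem:formal}(b). For
$s \leq h$, Proposition~\ref{prop:embed} gives $\Ext(N,H_s) = 0$, hence $\Ext(N,M_s) = 0$. Therefore
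$\Ext(N,P) = 0$ and $M \cong P \oplus N$.

The proof of (b) reverses the arrows; we go through the steps. If $M = P \oplus N$ and $s > \nu(N)$,
an approximate morphism $M \to M_s$ tends to $0$ in norm on $N$. If it tends to $0$ pointwise, it also
does so in norm on $P$. Hence $\nu_{\ess}(M) \leq \nu(N)$.

Conversely, take rationals $\nu_{\ess}(M) < a < b < h$, assuming $h$ rational as before. Write $M$
as a quotient of $H_K$, and let $P^{(m)}$ be the saturated image of the first $m$ summands. A bounded
sequence of maps $X_m: M \to M_a$ with $X_m$ vanishing on $P^{(m)}$ tends to $0$ pointwise. So for some
$m$, $\Delta$ is bounded below on maps $M/P^{(m)} \to M_a$, and then $M/P^{(m)}$ is a quotient of $H_b$.
The pullback $\widetilde{M}$ has $M$ as a quotient, and is an extension of $H_b$ by $Q = P^{(m)}$.

Let $Q_n \subset \widetilde{M}$ be the preimage of the first $n$ summands of $H_b$. Apply
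Lemma~\ref{lem:stable} to the duals of the $Q_n$. After renumbering, the projection from $Q$ to its
largest quotient $P_0$ with slopes at least $h$ extends to every $Q_n$. It then extends to
$\widetilde{M}$ as before; this time the sequences $Y_j$ and $X_j$ are bounded, which is what a map
out of $H_b$ requires. The kernel $\widetilde{N}$ of $\widetilde{M} \to P_0$ has $\nu < h$.

Let $f$ be the morphism from $\ker(\widetilde{M} \to M)$ to $P_0$, and let $P_1$ be the quotient of
$P_0$ by its saturated image. Then $P_1$ is a quotient of $M$. The identity $ff'f = xf$ shows that
multiplication by $x$ on $\ker(M \to P_1)$ lifts to a map into $\widetilde{N}$, so this kernel has
$\nu < h$. Let $P$ be the largest quotient of $P_1$ with slopes at least $h$, and $N = \ker(M \to P)$.
Then $\nu(N)<h$, and $\Ext(P,N) = 0$ by Proposition~\ref{prop:embed}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
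By Proposition~\ref{prop:ample}, $\Sigma(M) \subset [-K,K]$. If $h < \mu_{\ess}(M)$ and
$h' > \nu_{\ess}(M)$, apply (a) to $M$ and then (b) to the complementary summand, whose
$\nu_{\ess}$ is no larger. This splits off finitely many standard crystals and leaves $N$ with
$\mu(N) > h$ and $\nu(N) < h'$.

If $\Sigma(M)$ is empty, we may take $h=h'$ rational. Then $N$ is a quotient of $H_h$ and
$\Hom(H_h,N) = 0$, so $N=0$ and $M$ has finite rank. In that case the last assertion is
Theorem~\ref{thm:finite}. Otherwise, take $I = (h,h')$ and use Proposition~\ref{prop:embed}. The
converse follows from the easy halves of (a) and (b).
\end{proof}

Inside $\Sigma(M)$ a splitting may or may not exist. The next theorem decides when it does.

\begin{theorem} \label{thm:gap}
Let $M$ be an $F$-crystal of countable rank, and let $h \in \RR$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a decomposition $M = M' \oplus M''$ with $\nu(M') < h < \mu(M'')$.
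\item[(b)] For all rationals $a,b$ in some neighborhood of $h$, the spaces $\Ext(H_b,M)$ and
$\Ext(M,H_a)$ are Hausdorff, and every composite of morphisms $M_b \to M \to M_a$ is zero.
\end{enumerate}
Moreover, $M$ is a finite direct sum of isoclinic crystals if and only if (b) holds for all but
finitely many $h$.
\end{theorem}
\begin{proof}
Assume (a), and take $a,b$ strictly between $\nu(M')$ and $\mu(M'')$. Then $\Delta$ is bounded below
on maps $H_b \to M''$ and $M' \to H_a$. By Proposition~\ref{prop:embed}, it is surjective on maps
$H_b \to M'$ and $M'' \to H_a$. This gives (b).

Assume (b), and choose rationals $a<b'<h<a'<b$ in the neighborhood. Apply
Proposition~\ref{prop:complex} to $(a,b')$ and to $(a',b)$, obtaining subcrystals $N_1$ and $N_2$.
Since $N_2$ is a quotient of $H_b$ and $M/N_1$ embeds in $H_a$, the hypothesis on composites gives
$N_2 \subset N_1$. Since $\Hom(H_{b'},H_{a'}) = 0$, we also have $N_1 \subset N_2$. So $M' = N_1$ is a
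quotient of $H_{b'}$, and $\mu(M/M') \geq a'$. The group $\Ext(M/M',H_{b'})$ vanishes by
Proposition~\ref{prop:embed}, and it surjects onto $\Ext(M/M',M')$. This gives (a).

For the last assertion, necessity is clear. For sufficiency, note that $M' = M^{<h}$ is the common kernel of
all morphisms $M \to M_a$, for any rational $a$ close to $h$. So it is unique and locally constant
in $h$. It increases with $h$, from $0$ to $M$. If $s$ is the only exceptional value in $[h,h']$ and
$h<s<h'$, then $M^{<h}$ is a direct summand of $M^{<h'}$, and the quotient has $\mu > h$ and
$\nu < h'$. The quotient does not change as $h$ and $h'$ tend to $s$, so it is isoclinic of slope $s$.
\end{proof}

\section{Properties and examples}

We finish with tensor products and compact perturbations, and with two examples which show that the
conclusions above cannot be strengthened in the obvious ways.

\begin{prop}
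For nonzero crystals, $\mu(M \widehat{\otimes} N) \geq \mu(M) + \mu(N)$ and
$\nu(M \widehat{\otimes} N) \leq \nu(M) + \nu(N)$. In particular, a tensor product of isoclinic
crystals is isoclinic.
\end{prop}
\begin{proof}
Use Proposition~\ref{prop:embed} and $H_a \widehat{\otimes} H_b \cong H_{a+b}$. For the last claim, note
that $\mu \leq \nu$ for any nonzero crystal, as in the proof of Corollary~\ref{cor:main}.
\end{proof}

Call a matrix \emph{compact} if its rows tend to $0$ in norm over every $J$ in some interval $(0,r]$.

\begin{prop} \label{prop:compact}
If $M$ and $M'$ are defined by matrices $A$ and $A'$ with $A-A'$ compact, then $\Sigma(M) = \Sigma(M')$.
\end{prop}
\begin{proof}
Applying a power of $\Theta$, we may compute the invariants over an interval $[q^{-n},q^{1-n}]$ on which
both matrices are defined. Write $\Delta$ and $\Delta'$ for the two operators.

Take rationals $s<h<\mu_{\ess}(M)$. Theorem~\ref{thm:main} gives $M = P \oplus N$ with
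$N \subset H_h$; let $\iota: M \to H_h$ be the resulting morphism. Let $X_j: M_s \to M'$ be an
approximate morphism. Since $A-A'$ is compact, the sequence $\Delta X_j$ is compactoid, and so is
$\Delta(\iota X_j)$. By Lemma~\ref{lem:standard} applied to each component, $\iota X_j$ is compactoid.
As $P$ has finite rank, $X_j$ is compactoid. Hence $\mu_{\ess}(M') \geq \mu_{\ess}(M)$, and equality
follows by symmetry.

Next, $A^{-1} - A'^{-1}$ is a norm limit of maps factoring through finite free modules. So if the
$X_j: M \to M_s$ are bounded and tend to $0$ pointwise, then $\Delta X_j - \Delta' X_j \to 0$. Hence
$\nu_{\ess}(M') = \nu_{\ess}(M)$.
\end{proof}

The next result is the analogue of the theorem of Gohberg and Leiterer recalled in the introduction.

\begin{prop} \label{prop:gohberg}
If $M$ is defined by an infinite matrix $A$ with $A-1$ compact, then $M$ is the direct sum of finitely
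many standard crystals and an isoclinic crystal of slope $0$.
\end{prop}
\begin{proof}
Fix a small $r$. The matrix $A^{-1} - 1 = (1-A)A^{-1}$ is also compact, so all but finitely many rows
of $A^{\pm 1}$ have norm at most $1$ on $[r,qr]$. Hence the minors of $A^{\pm 1}$ of all sizes are bounded
there by a single constant $C$.

Let $P$ be a direct summand of $M$ of finite rank $n$ and degree $-e<0$, with constant Frobenius matrix
$D$. The matrix $W$ of its inclusion satisfies $A\sigma(W) = WD$. Let $f(t)$ be the logarithm of the
supremum of $|\cdot|_t$ over the $n \times n$ minors of $W$, and put $\gamma = -\log|\pi|$. The
Cauchy--Binet formula gives
\[
|f(qt) - f(t) - e\gamma| \leq \log C \qquad (t = r, qr).
\]
Since $f$ is convex, $e\gamma + \log C \geq q(e\gamma - \log C)$. This bounds $e$ independently of $P$.
If $P$ has degree $e>0$, the same argument applies to the matrix $W'$ of the projection, which satisfies
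$W'A = D\sigma(W')$.

A standard crystal of nonzero slope has nonzero integral degree. So we can write $M = P \oplus N$ with
$P$ a sum of the largest possible number of standard crystals of nonzero slope. By
Proposition~\ref{prop:compact}, $\Sigma(N) \subset \Sigma(M) = \Sigma(H_0) = \{0\}$. Applying
Corollary~\ref{cor:main} to $N$ and any interval around $0$ splits off nothing further. Hence $N$ is
isoclinic of slope $0$.
\end{proof}

On the Riemann sphere the remaining summand is trivial. Here it need not be.

\begin{prop}
There is a crystal, defined by a matrix $A$ such that $A-1$ has only one nonzero row, which is isoclinic of
slope $0$ and has no standard direct summand.
\end{prop}
\begin{proof}
The space $\Ext(M_0,M_1)$ is $H^1(\calO(-1))$, the quotient of an untilt of $L$ by $E$
\cite[Chapter~8]{FF}. It has infinite dimension over $E$, it is Hausdorff by Lemma~\ref{lem:standard}, and
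the image of $B$ is dense in it. Since $E$ is complete and discretely valued, we can choose
$c_1, c_2, \ldots \in B$ whose classes are nonzero and orthogonal. Multiplying by powers of $\pi$, we may
assume $|c_j|_r \leq 1$ for $0 \leq r \leq q$. Define $M$ by
\[
F\be_0 = \pi\be_0, \qquad F\be_j = \be_j + c_j\be_0 \quad (j \geq 1).
\]
If $\sum a_j \be_j$ is fixed by $F$, then $a_j \in E$ for $j \geq 1$, and $\sum_{j \geq 1} a_jc_j$ has class
zero. So all the $a_j$ vanish. Hence $\Hom(M_s,M) = 0$ for $s \leq 0$, since such an $M_s$ is a quotient
of $H_0$.

The span of $\be_0, \dots, \be_n$ therefore has positive slopes and degree $1$, so it is $M_{1/(n+1)}$.
For $s>0$, any morphism $M \to M_s$ vanishes on this span for all large $n$, and so is zero. Thus $M$ has
no standard summand. It is isoclinic by Proposition~\ref{prop:gohberg}.
\end{proof}

\begin{prop}
There is a crystal $M$ with $\Sigma(M) = [-1,1]$ which has no nonzero proper subcrystal $M'$ with
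$\nu(M') < \mu(M/M')$. In particular, $M$ has no slope filtration, and the Hausdorff condition in
Theorem~\ref{thm:gap} cannot be omitted.
\end{prop}
\begin{proof}
Two sections of $\calO(1)$ with distinct zeros give an exact sequence
$0 \to M_1 \to M_0^2 \to M_{-1} \to 0$. So for a suitable $c \in \Gancon$, the matrices
\[
\begin{pmatrix} \pi & \pi^j c \\ 0 & \pi^{-1} \end{pmatrix} \qquad (j \geq 0)
\]
define crystals $V_j$ which are all isomorphic to $M_0^2$. Let $M$ be defined by the block diagonal matrix
with these blocks. It is a compact perturbation of $H_1 \oplus H_{-1}$, so $\Sigma(M) = [-1,1]$ by
Proposition~\ref{prop:compact}.

Suppose $\nu(M') < \mu(M/M')$. If $\mu(M/M') > 0$, then every $V_j \to M/M'$ is zero, so $M' = M$.
Otherwise $\nu(M') < 0$, so every $M' \to V_j$ is zero and $M' = 0$. Finally, $\Hom(M,M_a) = 0$ for $a>0$.
So the condition on composites in Theorem~\ref{thm:gap} holds near $h = 1/2$, although $M$ does not split
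there.
\end{proof}

\end{document}
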